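\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Bernstein--von Mises Theorem for Singular Models\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting shape of the posterior near a point where the Fisher information vanishes, when the dimension $d$ grows and $n/d\to\infty$. For pure isotropic singularities of order $p$, which include over-specified Gaussian mixtures, we find the exact constant in the contraction radius $(d/n)^{1/(2p)}$ and a sharp threshold for the size of the true parameter. Above the threshold, posterior marginals are Gaussian up to a sign. Below it, for every $p\ge3$, the posterior splits into nearly orthogonal modes created by the noise. Posterior draws then cluster by a Chinese restaurant process, and marginals converge to a Pitman--Yor mixture of normals whose parameters depend only on $p$. In this phase the Langevin diffusion has a relaxation time exponential in $d$, however large the sample, and even if the population log-likelihood is concave.
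\end{abstract}

\section{Introduction}

The Bernstein--von Mises (BvM) theorem says that the posterior of a regular parametric model is asymptotically Gaussian~\cite{vdV}. This is why credible sets can be read as confidence sets, and why local algorithms are expected to sample such posteriors well. Ghosal~\cite{Gho}, Spokoiny~\cite{Spo} and Katsevich~\cite{Kat} proved versions in which the dimension $d$ grows with the sample size $n$. S\'aenz and Sur~\cite{SS} described the marginals of log-concave regression posteriors when $d$ is proportional to $n$. All of these results need non-degenerate curvature.

Curvature is lost when a mixture has too many components, or when a link function is flat at the truth. In fixed dimension, such singular models are covered by the likelihood theory of Rotnitzky et al.~\cite{RCBR} and the Bayesian theory of Watanabe~\cite{Wat}; for mixtures, see also~\cite{RM,LPRH}. Mou, Ho, Wainwright, Bartlett and Jordan~\cite{Mou} made the dependence on dimension explicit. Using the Langevin diffusion, they bounded the contraction radius by a multiple of $(d/n)^{1/4}$ for an over-specified Gaussian mixture. For regression with link $t^p$, they obtained $(d/n)^{1/(2p)}$ when $n\gtrsim d^{2p}$. They left open the shape of the posterior inside this radius, and suggested that its dispersion could detect over-specification. This paper takes up both questions.

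\subsection{From Gaussian shifts to spin glasses}

In a regular model the log-likelihood is locally a random linear function minus a quadratic. Near a singularity of order $p$, write $\theta=(d/n)^{1/(2p)}u$. In the simplest case, the likelihood under $\theta^*=0$ then resembles
\begin{equation}\label{eq:intro}
\exp\big\{d\,[H(u)-\tfrac12|u|^{2p}]\big\},\qquad \E H(u)H(u')=(u\cdot u')^p/d,
\end{equation}
with $H$ Gaussian. On each sphere this is the spherical $p$-spin glass~\cite{CS} at inverse temperature $|u|^p$. The function~\eqref{eq:intro} has mean one. As long as its spherical average stays near one, the volume factor $|u|^d$ favors a larger radius. The posterior therefore moves outward until the average is carried by a few exceptional directions, which means that it enters the low-temperature phase. More data change the scale of $\theta$ but do not change this picture.

This behavior is specific to a fixed true parameter. When the truth is drawn from the prior, high-dimensional posteriors are replica symmetric in great generality~\cite{BP}.

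\subsection{Our contributions}

\paragraph{Exact contraction radius.} Theorem~\ref{thm:radius} identifies the limit of $n|\theta|^{2p}/d$ for a class of isotropic singularities containing both of these examples from~\cite{Mou}. It requires only $n/d\to\infty$, the condition under which the radius tends to zero.

\paragraph{A singular BvM theorem.} Our main result, Theorem~\ref{thm:shape}, treats pure singularities as in~\eqref{eq:intro}. It gives the limiting joint geometry of posterior draws and the limiting marginals in closed form, for true parameters at every non-critical distance from the singular point on the contraction scale. It covers the two-component Gaussian mixture with known weights and unknown means and covariance, fitted to Gaussian data, once $n$ exceeds a power of $d$.

\paragraph{Slow mixing.} Theorem~\ref{thm:gap} shows that for $p\ge3$ the diffusion used in~\cite{Mou} has an exponentially small spectral gap below the threshold. The barriers of Bandeira et al.~\cite{BMNW} keep a cold start away from the posterior bulk. Ours lie inside the bulk.

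\medskip
Our proofs use ideas from spin glass theory. On a fixed sphere with Gaussian disorder, Panchenko and Talagrand~\cite{PT} identified the possible overlaps for even $p$. Subag~\cite{Sub1} described the Gibbs measure for all $p\ge3$ at sufficiently low temperature. We adopt his picture of bands around high local maxima and his multi-replica bounds~\cite{Sub2}. New estimates are needed because our temperature is selected by the posterior and $p$ may be odd.

Gaussian comparison of free energies is classical~\cite{CH}, and the Ghirlanda--Guerra identities~\cite{GG} are known to be universal in mixed $p$-spin models~\cite{YTC}. The closest statistical result is that of Zou and Reeves~\cite{ZR}, who compare free energies, mean squared errors and variances, but not posterior distributions. Their general bound involves the supremum over $\theta$ of each log-likelihood term. Ours uses pointwise moments, which is what permits $n/d\to\infty$.

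Section~\ref{sec:setup} gives the assumptions, Section~\ref{sec:main} the theorems, and Section~\ref{sec:ex} the examples. Section~\ref{sec:disc} lists what remains open. Proofs are in the appendices.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm, $\B(r)$ for the centered ball of radius $r$, and $\He_k$ for the monic Hermite polynomials. Constants $c,C$ do not depend on $n$ or $d$. ``Whp'' means with probability tending to one.

\section{Background and problem formulation}\label{sec:setup}

\subsection{Isotropic singularities}

Let $d\to\infty$ and $n/d\to\infty$. For each $d$, let $(P_\theta)$ be mutually absolutely continuous distributions indexed by a subset of $\R^d$ containing $\B(r_0)$, and put $\ell_{\theta,\theta'}=\log(dP_\theta/dP_{\theta'})$. The data $X_1,\dots,X_n$ are i.i.d.\ from $P_{\theta^*}$. The prior has density $\pi$, and $\Pi$ is the posterior.

Fix an integer $p\ge2$ and a non-constant polynomial $\xi$ with non-negative coefficients. Define
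\[
K(\theta,\theta')=|\theta|^p|\theta'|^p\,\xi\Big(\frac{\theta\cdot\theta'}{|\theta||\theta'|}\Big),\qquad
D(\theta,\theta')=K(\theta,\theta)+K(\theta',\theta')-2K(\theta,\theta').
\]
We assume the following, uniformly in $d$.
\begin{itemize}
\item[\bf(A)] As $r\to0$, $\mathrm{KL}(P_{\theta'}\|P_\theta)=\frac12D(\theta,\theta')+o(r^{2p})$ uniformly over $\theta,\theta'\in\B(r)$.
\item[\bf(B)] There are functions $G_{\theta'}\ge0$ of one observation with $\E_{\theta'}e^{G_{\theta'}/2}\le C$ such that, for each $k\ge1$, all $r\le r(k)$ and all $\theta,\theta'\in\B(r)$,
\[
\E_{\theta'}|\ell_{\theta,\theta'}|^k\le C_kr^{pk},\qquad \E_{\theta'}e^{k(\ell_{\theta,\theta'}-G_{\theta'})}\le C_k .
\]
\item[\bf(C)] $|\log\pi(\theta)-\log\pi(0)|\le Cd|\theta|$ on $\B(r_0)$, and $\Pi(|\theta|>r)\to0$ in probability for every fixed $r>0$.
\end{itemize}
We call the singularity \emph{pure} if $\xi(t)=It^p$ for some $I>0$. In that case $D(\theta,\theta')=I|\theta^{\otimes p}-\theta'^{\otimes p}|^2$. With $p=1$, this would describe a regular model with Fisher information $I$.

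\subsection{Variational formulas}

We use two known results. Consider the sphere $\{u_0+w: w\perp u_0,\ |w|^2=\tau_1-\tau_0\}$ in $\R^d$, where $|u_0|^2=\tau_0$, with uniform probability measure $\sigma$. Let $H$ be a centered Gaussian field on it with covariance $\zeta(u\cdot u')/d$, where $\zeta$ is a polynomial with non-negative Taylor coefficients at $\tau_0$. For a probability measure $\mu$ on $[\tau_0,q]$ with $q<\tau_1$, put
\[
\chi_\mu(\tau)=\int_\tau^{\tau_1}\mu[\tau_0,s]\,ds,\qquad
\cS(\mu)=\int_{\tau_0}^q\frac{d\tau}{\chi_\mu(\tau)}+\log(\tau_1-q).
\]
The Crisanti--Sommers formula, proved by Talagrand~\cite{Tal} and Chen~\cite{Chen}, states that
\begin{equation}\label{eq:CS}
\frac2d\,\E\log\int e^{dH}d\sigma+\log(\tau_1-\tau_0)-\zeta(\tau_1)\longrightarrow\inf_\mu\Big\{\cS(\mu)-\int\zeta\,d\mu\Big\}.
\end{equation}
The functional is convex, and $\mu$ minimizes it if $\mu$ is supported on the maximizers of
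\begin{equation}\label{eq:opt}
\Upsilon(\tau)=\zeta(\tau)-\int_{\tau_0}^\tau(\tau-s)\chi_\mu(s)^{-2}ds .
\end{equation}
The zero-temperature formula~\cite{ChS,JT} gives, for every positive, concave, non-increasing $\chi$,
\begin{equation}\label{eq:GS}
2\lim\E\max H\le\zeta'(\tau_0)\chi(\tau_0)+\int_{\tau_0}^{\tau_1}\big(\zeta''\chi+1/\chi\big).
\end{equation}
These are the usual statements after an affine change of the overlap variable. By Gaussian concentration, they also hold in probability without the expectations.

\section{Results near a singular point}\label{sec:main}

\subsection{The exact contraction radius}

\begin{theorem}\label{thm:radius}
Assume (A)--(C) with $\theta^*=0$, and take $(\tau_0,\tau_1)=(0,1)$ in $\cS$. The function
\[
\Lambda(\gamma)=\frac1p\log\gamma+\inf_\mu\Big\{\cS(\mu)-\gamma\int\xi\,d\mu\Big\}
\]
has a unique maximizer $\gamma^*\in(0,\infty)$. For every $\delta>0$, $\Pi\big(\big|n|\theta|^{2p}/d-\gamma^*\big|>\delta\big)\to0$ in probability.
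\end{theorem}

The proof is in Appendix~\ref{app:comp}. The posterior thus lies on a thin shell around the truth.

\subsection{The shape of the posterior}

Now let $\xi(t)=It^p$ and $r_n=(d/(In))^{1/(2p)}$. Write $\theta^*=|\theta^*|v^*$ with $|v^*|=1$, and suppose that
\[
(|\theta^*|/r_n)^p\to b\in[0,\infty).
\]
With $J(x)=-x-\log(1-x)$, define the threshold $b_c$ by
\[
b_c^2=\inf_{0<x<1}J(x)/x^p .
\]
For $p\ge3$, let $m\in(0,1)$ be the unique minimizer. For $p=2$, put $m=0$; here $b_c^2=1/2$. If $b<b_c$, let $z=m$. If $b>b_c$, let $z$ be the unique solution in $(m,1)$ of $pb^2z^{p-2}(1-z)=1$. Finally, set
\[
Q=\big(p(1-z)\big)^{-1/p},\qquad V=(1-z)Q,\qquad N=Q+V,\qquad M=\sqrt{zQ}\,\one\{b>b_c\}.
\]

The Chinese restaurant process $\mathrm{CRP}(m)$ is the random partition of $\mathbb N$ in which $k+1$ joins a given block of size $k_j$ with probability $(k_j-m)/k$, and otherwise opens a new block. Its block frequencies are the weights of the Pitman--Yor process with parameters $(m,0)$~\cite{PY}. There is one block if $m=0$, and there are infinitely many if $m>0$.

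\begin{theorem}\label{thm:shape}
Assume (A)--(C) for a pure singularity, and let $b\ne b_c$. Let $\theta^1,\theta^2,\dots$ be independent posterior draws given the data, and put $u^l=\theta^l/r_n$. Let $\sim$ be a $\mathrm{CRP}(m)$ partition if $b<b_c$ and the one-block partition if $b>b_c$, and let $(w_j)$ be its block frequencies.
\begin{itemize}
\item[(a)] In probability, $|u^1|^2\to N$ and $(u^1\cdot v^*)^p\to M^p$.
\item[(b)] The finite-dimensional distributions of $\big((u^l\cdot u^{l'})^p\big)_{l\ne l'}$ converge to those of $\big(Q^p\one\{l\sim l'\}\big)_{l\ne l'}$.
\item[(c)] Suppose also that the prior is radial, that for each orthogonal $O$ a bijection of the sample space maps every $P_\theta$ to $P_{O\theta}$, and that $P_{-\theta}=P_\theta$ if $p$ is even. For any unit vector $v\perp v^*$, the posterior law of $\sqrt d\,v\cdot\theta/r_n$ converges in distribution, as a random probability measure in the weak topology, to
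\[
\sum_jw_j\,\cN\big(\sqrt{Q-M^2}\,g_j,\ V\big)
\]
if $p$ is odd, and to its symmetrization about zero if $p$ is even. Here the $g_j$ are i.i.d.\ standard normal and independent of $(w_j)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:shape}. Numerically, $(m,b_c)\approx(0.645,1.207)$ for $p=3$ and $(0.805,1.406)$ for $p=4$.

Above the threshold we have $Q-M^2=V$. For odd $p$, equal-tailed credible intervals for $v\cdot\theta$ therefore have their nominal coverage. Below the threshold, the limit does not depend on $b$, and the modes are asymptotically orthogonal to the truth.

The squared radius $N$ is constant for $b<b_c$ and strictly increasing for $b>b_c$. To first order, then, the dispersion diagnostic proposed in~\cite{Mou} sees a signal exactly when $b>b_c$. The same constant $b_c$ is the detection threshold of the Gaussian spiked tensor model~\cite{JLM}.

\medskip\noindent\textit{Proof overview:} A Lindeberg argument shows that the posterior and its Gaussian analogue have the same exponentially unlikely sets. In the Gaussian model, explicit choices of $\mu$ in~\eqref{eq:CS} locate $(M,N)$. In the phase with many modes, a Kac--Rice count places each posterior draw near an almost global maximum of $H$, and such maxima are nearly orthogonal unless they nearly agree up to sign. These estimates cannot determine the weights of the modes. For the weights we return to the original model and derive a Ghirlanda--Guerra identity by removing one observation. That identity is the seating rule of $\mathrm{CRP}(m)$.

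\subsection{Mixing of the Langevin diffusion}

The diffusion $d\theta_t=\frac1{2n}\nabla\log\Pi(\theta_t)\,dt+n^{-1/2}dB_t$ of~\cite{Mou} has spectral gap
\[
\inf_f\frac{\int|\nabla f|^2\,d\Pi}{2n\,\mathrm{Var}_\Pi(f)} .
\]

\begin{theorem}\label{thm:gap}
Assume (A)--(C) for a pure singularity with $p\ge3$ and $b<b_c$. There is $c>0$ such that whp the spectral gap is at most $e^{-cd}$. This remains true if the infimum is restricted to even functions.
\end{theorem}

The proof, in Appendix~\ref{app:gap}, uses the replicated test functions of Ben Arous and Jagannath~\cite{BJ}. The last assertion shows that the slow mixing is not caused by label switching.

\section{Some illustrative examples}\label{sec:ex}

In Corollaries~\ref{cor:mix} and~\ref{cor:reg} we take $|\theta^*|=O((d/n)^{1/(2p)})$. The prior is radial, satisfies the first condition of (C), and gives $\B(r_0)$ mass $e^{-o(n)}$. Uniform priors on fixed balls qualify. So do $\cN(0,I_d/d)$ and, if $n/(d\log d)\to\infty$, $\cN(0,I_d)$, restricted to the parameter space. The corollaries are proved in Appendix~\ref{app:cor}.

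\subsection{Over-specified Gaussian mixtures}

Let $S$ be a bounded random variable with mean zero and variance one. Let $\kappa_p$ be its first non-zero cumulant of order $p\ge3$, and let $Z\sim\cN(0,I_d)$ be independent of $S$.

\begin{corollary}\label{cor:mix}
Conditions (A)--(C) hold with a pure singularity for
\begin{itemize}
\item[(a)] the mixture $\frac12\cN(\theta,I_d)+\frac12\cN(-\theta,I_d)$, with $p=2$ and $I=1/2$;
\item[(b)] the whitened mixture $X=S\theta+(I_d-\theta\theta^\top)^{1/2}Z$, $|\theta|<1$, with $I=\kappa_p^2/p!$.
\end{itemize}
\end{corollary}

Model (a) is the mixture studied in~\cite{Mou}. At $\theta^*=0$ its posterior radius is $(\sqrt2+o(1))(d/n)^{1/4}$. The posterior of one coordinate, multiplied by $(nd)^{1/4}$, converges to $\frac12\cN(g,1)+\frac12\cN(-g,1)$ with $g$ standard normal.

Model (b) governs the case of unknown covariance. Consider
\begin{equation}\label{eq:full}
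X=\nu+S\theta+\Sigma^{1/2}Z,
\end{equation}
with nuisance parameter $\eta=(\nu,\ \Sigma+\theta\theta^\top-I_d)$.

\begin{corollary}\label{cor:cov}
Fit~\eqref{eq:full} to data from $\cN(0,I_d)$. Suppose that the prior density of $(\theta,\eta)$ satisfies $|\log\pi(0)|\le d^A$, and that $\log\pi$ is $d^A$-Lipschitz within distance $d^{-A}$ of $0$. There is $C=C(p,A)$ such that, for $n\ge d^C$, the total variation distance between the marginal posterior of $\theta$ and the posterior of the whitened mixture under the uniform prior tends to zero in probability. Hence Theorem~\ref{thm:shape}(a,b) holds with $b=0$ and $I=\kappa_p^2/p!$. Part (c) also holds if $p$ is odd or $S$ is symmetric.
\end{corollary}

Two components with unequal known weights give $p=3$, and equal weights give $p=4$. In the latter case, two posterior draws of the direction separating the components have absolute cosine near $1/(2-m)\approx0.84$ with probability $1-m\approx0.20$. Otherwise they are nearly orthogonal.

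\subsection{Non-linear regression}

Let $g=\sum_kg_k\He_k/\sqrt{k!}$ be a non-constant polynomial. We observe $X\sim\cN(0,I_d)$ and $Y=|\theta|^pg(X\cdot\theta/|\theta|)+\epsilon$, with independent noise $\epsilon\sim\cN(0,1)$.

\begin{corollary}\label{cor:reg}
This model satisfies (A)--(C) with $\xi(t)=\sum_kg_k^2t^k$.
\end{corollary}

The choice $g(t)=t^p$ is the regression model of~\cite{Mou}, and Theorem~\ref{thm:radius} gives its exact radius. For phase retrieval, $\xi(t)=1+2t^2$ and $(\gamma,\mu)=(4/9,\delta_{1/4})$ is a saddle point, so $\gamma^*=4/9$. The choice $g=\He_p$ is pure. Its population log-likelihood at $\theta^*=0$ is the concave function $-p!|\theta|^{2p}/2$ plus a constant, yet Theorem~\ref{thm:gap} applies for $p\ge3$.

\section{Discussion}\label{sec:disc}

At a pure isotropic singularity, the high-dimensional posterior has a universal limit, determined by the order $p$ and the signal strength $b$. The Gaussian shape is one of its phases.

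Several cases remain open. For non-pure $\xi$, including the link $t^p$, we obtain the radius but not the shape. We do not treat $b=b_c$, and the exponent in Corollary~\ref{cor:cov} is not optimized. Mixtures with several surplus components should lead to vector spin glasses. Finally, Theorem~\ref{thm:gap} concerns the Langevin diffusion and says nothing about non-local samplers.

\section*{Appendices}
\appendix

Except in Appendix~\ref{app:cor}, we rescale $\theta$ so that $\xi(1)=1$. We put $r_n=(d/n)^{1/(2p)}$, $\varepsilon=\sqrt{d/n}$, $u=\theta/r_n$ and $u^*=\theta^*/r_n$.

\section{Gaussian comparison and proof of Theorem~\ref{thm:radius}}\label{app:comp}

Write $h^2(\theta,\theta')=\int(\sqrt{dP_\theta}-\sqrt{dP_{\theta'}})^2$. For $\theta,\theta',\theta''\in\B(r)$ and $\ell=\ell_{\theta,\theta'}$, condition (B) alone gives
\begin{equation}\label{eq:second}
2\,\mathrm{KL}(P_{\theta'}\|P_\theta)=\E_{\theta''}\ell^2+O(r^{3p})=4h^2(\theta,\theta')+O(r^{3p}).
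\end{equation}
For $\theta''=\theta'$, expand $\E_{\theta'}e^\ell=1$ and $h^2=\E_{\theta'}(e^{\ell/2}-1)^2$, using $\E_{\theta'}[e^\ell\one\{\ell>1\}]=P_\theta(\ell>1)=O(r^{3p})$. To change the base point, use $|x-y|\le(x+y)|\log(x/y)|$ and H\"older's inequality.

\begin{lemma}\label{lem:loc}
For a large enough constant $B$, $\Pi(|u|>B)\to0$ in probability.
\end{lemma}

\begin{proof}
We use the testing argument of~\cite{GGV}. The log-likelihood ratio against $\theta^*$, averaged over the prior conditioned on $\B(r_n)$, has mean at least $-Cd$ and variance at most $Cd$. By Jensen's inequality, the normalizing constant of the posterior is whp at least $e^{-Cd}\pi(\B(r_n))$.

By (C), it suffices to treat the dyadic shells $s/2<|\theta|\le s$ with $Br_n\le s\le r$, for a small fixed $r$. On such a shell, $D(\theta,\theta^*)\ge cs^{2p}$ and $D(\theta,\theta')\le Cs^{2p-2}|\theta-\theta'|^2$. By (A) and~\eqref{eq:second}, the shell is covered by $C^d$ Hellinger balls whose radius is half its distance from $\theta^*$. So it can be tested against $\theta^*$ with errors at most $C^d\exp\{-cd(s/r_n)^{2p}\}$. Its prior mass is at most $e^{Cd}(s/r_n)^d\pi(\B(r_n))$. Summing over the shells proves the claim.
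\end{proof}

Fix such a $B$, large compared with all limiting radii below, and let $\B=\{|u|\le B\}$. From now on the posterior is conditioned on $\B$.

\begin{lemma}\label{lem:exp}
Let $\ell(t,X)$ satisfy $\sup_t\|\ell(t,X)\|_{L^j}\le C_j\varepsilon$ for all $j$, and $\sup_t\E e^{2(\ell(t,X)-cG)}\le C$, where $G=G(X)\ge0$ and $\E e^{G/2}\le C$. Uniformly over averages $\av\cdot$ with respect to a probability measure on $t$ independent of $X$,
\[
\log\av{e^\ell}=\av\ell+\tfrac12\big(\av{\ell^2}-\av\ell^2\big)+O_{L^2}(\varepsilon^3).
\]
\end{lemma}

\begin{proof}
Consider the event where $\av{|\ell|^3}\le10^{-3}$ and $\av{e^\ell\one\{\ell>1\}}\le\varepsilon^3$. On it, Taylor's formula gives the expansion with error $O(\av{|\ell|^3}+\varepsilon^3)$.

The complement has probability $O(\varepsilon^j)$ for every $j$. For the first condition this follows from the Markov and Jensen inequalities. For the second, $G\le2j\log(1/\varepsilon)$ outside probability $O(\varepsilon^j)$, while Cauchy--Schwarz makes $\E\av{e^{\ell-cG}\one\{\ell>1\}}$ smaller than every power of $\varepsilon$.

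Finally, $\av\ell\le\log\av{e^\ell}\le cG+\log(1+\av{e^{\ell-cG}})$. All terms are therefore bounded in $L^4$, and the complement contributes $O_{L^2}(\varepsilon^3)$.
\end{proof}

Put $\ell(u,X)=\ell_{r_nu,\theta^*}(X)$ and $\cL(u)=\sum_i\ell(u,X_i)$. By (B) and H\"older's inequality, Lemma~\ref{lem:exp} applies to $\sum_{l\le k}t_l\ell(u^l,X)$ for bounded $t_l\ge0$, which may depend on $(u^1,\dots,u^k)$. By (A),~\eqref{eq:second} and polarization, uniformly on $\B$,
\begin{equation}\label{eq:mom}
\E\ell(u,X)=-\tfrac12\varepsilon^2K^*(u,u)+o(\varepsilon^2),\qquad
\E\ell(u,X)\ell(u',X)=\varepsilon^2K^*(u,u')+o(\varepsilon^2),
\end{equation}
where $K^*(u,u')=K(u,u')-K(u,u^*)-K(u',u^*)+K(u^*,u^*)$.

Let $H$ be centered Gaussian with covariance $K/d$, and set
\[
\cG(u)=d\big\{H(u)-H(u^*)-\tfrac12D(u,u^*)\big\}.
\]
Normalize Lebesgue measure so that the unit ball has volume one. For $A\subset\B^k$, define $F_t(A)=\log\int_A\exp\{t\sum_l\cL(u^l)\}$, and define $F_t^{\cG}(A)$ in the same way from $\cG$.

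\begin{lemma}\label{lem:comp}
For fixed $k$ and $t>0$, $\E|F_t(A)-\E F_t^{\cG}(A)|=o(d)$ uniformly over deterministic Borel sets $A$ of positive volume. The same holds with $F_t^{\cG}(A)$ in place of $F_t(A)$.
\end{lemma}

\begin{proof}
Write $\cG$ as a sum of $n$ i.i.d.\ Gaussian processes. These satisfy Lemma~\ref{lem:exp} and~\eqref{eq:mom}. Replace the terms of $\cL$ by them one at a time. Inserting a term changes the log-integral by a quantity $\log\av{e^\ell}$, where the average is independent of that term. By Lemma~\ref{lem:exp} and~\eqref{eq:mom}, each replacement changes the expectation by $o(\varepsilon^2)$, for a total of $o(d)$. Since $\E(\log\av{e^\ell})^2=O(\varepsilon^2)$, the Efron--Stein inequality bounds both variances by $O(d)$.
\end{proof}

Call a sequence of deterministic sets $A\subset\B^k$ \emph{negligible} if, for some $c>0$, its $k$-fold posterior mass is whp at most $e^{-cd}$. By (C), the prior density is constant on $\B$ up to a factor $e^{o(d)}$. Lemma~\ref{lem:comp} thus shows that \emph{the posterior and the probability measure proportional to $e^{\cG}$ on $\B$ have the same negligible sets.}

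\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The function $\Lambda$ is a logarithm plus an infimum of affine functions, so it is strictly concave. The choice $\mu=\delta_{1/2}$ shows that it tends to $-\infty$ at $0$ and at $\infty$. By~\eqref{eq:CS} with $\zeta=\gamma\xi$, the sphere $|u|^{2p}=\gamma$ contributes $\exp\{d\Lambda(\gamma)/2+o_P(d)\}$ to $\int e^{\cG}$. Whp $H$ is bounded on the unit sphere, so $d^{-1}$ times the logarithm of the spherical average is Lipschitz in $|u|^p$. Laplace's method on a finite grid shows that $\{||u|^{2p}-\gamma^*|>\delta\}$ is negligible.
\end{proof}

\section{Geometry of the Gaussian model}

Let the singularity be pure and $b\ne b_c$. We call the case $p\ge3$, $b<b_c$ \emph{glassy}.

\begin{proposition}\label{prop:neg}
For every $\delta>0$, the following sets are negligible:
\begin{itemize}
\item[(i)] $\{u:\ ||u|^2-N|+|(u\cdot v^*)^p-M^p|>\delta\}$;
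\item[(ii)] for some $k=k(\delta)$, the set of $k$-tuples lying in a common cap $\{u:u\cdot x>\sqrt Q+\delta\}$ with $|x|=1$;
\item[(iii)] in the glassy case, $\{(u,u'):\ \mathrm{dist}((u\cdot u')^p,\{0,Q^p\})>\delta\}$.
\end{itemize}
\end{proposition}

It suffices to prove this for the weight
\[
w(u)=\exp\big\{d\,[H(u)+b(u\cdot v^*)^p-\tfrac12|u|^{2p}]\big\},
\]
which is proportional to $e^{\cG(u)+o(d)}$. Here $H$ is a homogeneous polynomial. By~\eqref{eq:GS} and polarization, $H$ and $\nabla H$ are whp bounded by a constant on $\B$. We work on this event, which lets us replace continuous parameters by finite grids. Write $\zeta(\tau)=\tau^p$ and $a=Q^{p/2}$.

We first collect some identities. For $p\ge3$, the function $J(x)/x^p=\sum_{k\ge2}x^{k-p}/k$ has a positive second derivative in $\log x$ and diverges at both endpoints. So $m$ is unique, and $J(x)-b_c^2x^p$ has a non-degenerate double zero at $m$. Therefore
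\[
pb_c^2m^{p-2}(1-m)=1,\qquad (p-1)(1-m)<1 .
\]
For $p=2$ these hold with equality in the second relation. It follows that $y^{p-2}(1-y)$ decreases on $[m,1)$, so $z$ is well defined.

We have $\zeta'(Q)V=1$. For $x\in[0,1]$,
\[
V^2\zeta''(Q+Vx)=(p-1)(1-z)\big(1+(1-z)x\big)^{p-2}\le e^x .
\]
Consequently
\begin{equation}\label{eq:plefka}
V^2\zeta''(\tau)\le1\ \text{ on }[0,Q],\qquad V(N-\tau)\zeta''(\tau)<1\ \text{ on }(Q,N].
\end{equation}
Direct substitution also gives
\begin{align}
&Q-M^2=V,\qquad 1/p+bM^p=Q^p&&\text{(non-glassy case)},\label{eq:idR}\\
&a^2=\frac1{p(1-m)}=b_c^2m^{p-2},\qquad -\log(1-m)=m+m^2a^2&&\text{(glassy case)}.\label{eq:idG}
\end{align}
In the glassy case, put $E_0=am+1/a$ and $\chi_0(\tau)=a(1-m\tau)$. Then $\int_0^1(\zeta''\chi_0+1/\chi_0)=2E_0$. By~\eqref{eq:GS}, $\max_{|x|=1}H(x)\le E_0+o_P(1)$.

\subsection{Proof of part (i)}

By~\eqref{eq:CS}, the slice $\{u\cdot v^*=M',\ |u|^2=N'\}$ contributes $\exp\{d\Phi(M',N')+o_P(d)\}$ to $\int w$, where
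\[
2\Phi(M',N')=2bM'^p+\inf_\mu\Big\{\cS(\mu)-\int\tau^pd\mu\Big\},\qquad(\tau_0,\tau_1)=(M'^2,N').
\]
Slices with small $N'-M'^2$ can be discarded because of their volume. For $M'<0$, changing the sign of $M'$ does not decrease $\Phi$, and it strictly increases $\Phi$ if $p$ is odd and $b>0$. So it suffices to show that $(M,N)$ is the unique maximizer with $M'\ge0$. We bound $\Phi$ by a continuous function with this unique maximizer, and then check equality there.

\paragraph{Upper bounds.} If $M'^2/N'\ge m/(2-m)$, put $Q'=(N'+M'^2)/2$, $\alpha=Q'^{p/2}$ and $y=M'^2/Q'\in[m,1)$. The choice $\mu=\delta_{Q'}$ gives
\[
2\Phi\le W(\alpha,y):=2b\alpha y^{p/2}-\alpha^2+1+\log(1-y)+\tfrac2p\log\alpha .
\]
If $p\ge3$ and $M'^2/N'\le m/(2-m)$, put $Q'=N'/(2-m)$ and $\alpha=Q'^{p/2}$, and write $M'^2=Q'x^2/m$ with $x\in[0,m]$. The choice $\mu=m\delta_{xQ'/m}+(1-m)\delta_{Q'}$ has
\[
\cS(\mu)=\frac xm+\frac1m\log\frac{1-x}{1-m}+\log\big((1-m)Q'\big).
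\]
It gives $2\Phi\le U(\alpha,x):=\varphi(\alpha)+\big(\beta(\alpha)x^p-J(x)\big)/m$, where
\[
\varphi(\alpha)=\tfrac2p\log\alpha-(1-m)\alpha^2+\big(1-\tfrac1m\big)\log(1-m),\qquad
\beta(\alpha)=b^2-(b-\alpha m^{1-p/2})^2 .
\]
We have $U(\alpha,m)=W(\alpha,m)$, and $\varphi$ is uniquely maximized at $\alpha_c=(p(1-m))^{-1/2}$.

\paragraph{Maximization.} The function $W$ tends to $-\infty$ as $\alpha\to0$, $\alpha\to\infty$ or $y\to1$. Its interior critical points satisfy $\alpha^2=1/(p(1-y))$ and $pb^2y^{p-2}(1-y)=1$.

Suppose that $b<b_c$. There is no interior critical point, so $W$ is maximized only on $y=m$. For $p=2$ this gives $(\alpha,y)=(a,0)$. For $p\ge3$, the inequality $U\le\varphi(\alpha)+(b^2-b_c^2)x^p/m$ gives the unique maximizer $(\alpha,x)=(a,0)$.

Suppose that $b>b_c$. If $\beta(\alpha)\le b_c^2$, then $U(\alpha,x)\le\varphi(\alpha_c)$. This is the value of $W(\alpha_c,m)$ at $b=b_c$, so it is smaller than $W(\alpha_c,m)$. If $\beta(\alpha)>b_c^2$, then $U(\alpha,\cdot)$ is maximized at $x=m$. In both cases $U\le\max_\alpha W(\alpha,m)$. The maximizer of $W(\cdot,m)$ solves $\alpha^2-1/p=b\alpha m^{p/2}$, so it is at least $\alpha_c$. There $\partial_yW=pb\alpha m^{p/2-1}-1/(1-m)>0$. The overall maximum is therefore interior, and it is attained only at $(\alpha,y)=(a,z)$.

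\paragraph{Equality.} We verify~\eqref{eq:opt} at $(M,N)$. In the non-glassy case, $\mu=\delta_Q$. Then $\Upsilon'(Q)=0$ by~\eqref{eq:idR}, and $\Upsilon$ is concave by~\eqref{eq:plefka}. In the glassy case, $\mu=m\delta_0+(1-m)\delta_Q$. For $\tau\le Q$ and $x=m\tau/Q$,
\[
\Upsilon(\tau)=\big(b_c^2x^p-J(x)\big)/m^2\le0,
\]
with equality at $0$ and $Q$. Also $\Upsilon'(Q)=0$, and $\Upsilon$ is concave on $[Q,N)$ by~\eqref{eq:plefka}.

This proves (i). It also shows that $d^{-1}\log\int_{\B}w\to\Phi^*$ in probability, where
\begin{equation}\label{eq:value}
2\Phi^*=\begin{cases}2bM^p-Q^p+1+\log V&\text{(non-glassy)},\\ 2aE_0-Q^p-1+\log V&\text{(glassy)}.\end{cases}
\end{equation}

\subsection{Proof of part (ii)}

For $q\in[Q,N]$, let $\Gamma(q)=\zeta'(q)V+(q-M^2)/V$ in the non-glassy case, and $\Gamma(q)=2E_0q^{p/2}$ in the glassy case. By~\eqref{eq:GS} with $\chi\equiv V$, or by homogeneity,
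\begin{equation}\label{eq:Gamma}
2\max\{H(u):|u|^2=q,\ |u\cdot v^*|=M\}\le\Gamma(q)+o_P(1).
\end{equation}
We can write $\Gamma'(q)=\zeta''(q)V_q+1/V_q$, with $V_q=V$ in the first case and $V_q=V(Q/q)^{p/2-1}$ in the second. In both cases $N-q<V_q\le V$ for $q>Q$, because $V_q$ is convex and non-increasing with slope greater than $-1$ at $Q$. Define
\[
T(q)=2bM^p+\Gamma(q)-\zeta(q)-\zeta'(q)(N-q)+\log(N-q).
\]
Then $T(Q)=2\Phi^*$. By~\eqref{eq:plefka}, for $Q<q<N$,
\[
T'(q)=\big(V_q-(N-q)\big)\Big(\zeta''(q)-\frac1{V_q(N-q)}\Big)<0 .
\]

Fix a large integer $j$, and then $\rho>0$ much smaller than $j^{-2}$. By (i), we may assume that all $k$ points have $|u|^2$ within $\rho$ of $N$ and $u\cdot v^*$ within $\rho$ of $\pm M$. If $k$ is large, Ramsey's theorem provides $j$ of them with the same choice of sign and with all pairwise products within $\rho$ of one number $q\le N$ from a finite grid. Their mean $\bar u$ lies in the cap, and $|\bar u|^2=q+(N-q)/j+O(\rho)$. Hence $q\ge Q+\delta\sqrt Q$ for large $j$. It suffices to show that the set $A_q$ of such $j$-tuples is negligible.

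On $A_q$, convexity of $\zeta$ gives
\begin{align*}
d\,\mathrm{Var}\Big(\sum_lH(u^l)-jH(\bar u)\Big)&=jN^p+j(j-1)q^p-j^2\big(q+(N-q)/j\big)^p+O(j^2\rho)\\
&\le j\big\{N^p-\zeta(q)-\zeta'(q)(N-q)\big\}+O(j^2\rho).
\end{align*}
Moreover, $\sum_l|u^l-\bar u|^2\le(j-1)(N-q+C\rho)$. An orthogonal change of variables separating $\sqrt j\,\bar u$ bounds the volume of $A_q$ by
\[
(jB^2)^{d/2}(N-q+C\rho)^{(j-1)d/2}e^{o(d)}.
\]
Bound $H(\bar u)$ by~\eqref{eq:Gamma}, and apply Markov's inequality to the integral of $\exp\{d[\sum_lH(u^l)-jH(\bar u)]\}$. Whp,
\[
\frac2{jd}\log\int_{A_q}\prod_lw(u^l)\le2bM^p+\Gamma(q)-\zeta(q)-\zeta'(q)(N-q)+\frac{j-1}j\log(N-q+C\rho)+O\Big(\frac{\log j}j\Big).
\]
As $j\to\infty$, the supremum of the right side over $q\in[Q+\delta\sqrt Q,N]$ has limit superior at most $T(Q+\delta\sqrt Q)<2\Phi^*$. (We may assume that $\delta$ is small.) This proves (ii).

\subsection{Proof of part (iii)}

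By (i), we may restrict to $|u\cdot v^*|\le\rho$ for any $\rho>0$. There $b$ changes $w$ by a factor at most $e^{db\rho^p}$, while $\Phi^*$ does not depend on $b<b_c$. So we may take $b=0$.

For $\iota>0$, let $\cX$ be the set of local maxima of $H$ on the unit sphere with $H>E_0-\iota$. We make two claims.
\begin{itemize}
\item[(I)] For each $\iota>0$, whp all but an exponentially small fraction of the mass of $w$ on the sphere $|u|^2=N$ lies on points $u$ for which some unit vector $x$ has $x\cdot u=\sqrt Q$ and $H(x)>E_0-\iota$.
\item[(II)] For each $\rho>0$ and all small enough $\iota$, whp $|\cX|\le e^{C\iota d}$, and no $x\in\cX$ and unit vector $x'$ satisfy both $H(x')>E_0-\iota$ and $|x\cdot x'|\in[\rho,1-\rho]$.
\end{itemize}

We first deduce (iii) from these. Each connected component of $\{H>E_0-\iota\}$ on the sphere contains some $x\in\cX$, and by (II) it lies in $\{x':x\cdot x'>1-\rho\}$. Combine this with (I), part (i) and Lipschitz continuity in the radius. Outside a set of exponentially small mass, each $u$ has a center $x\in\cX$ with $|u\cdot x-\sqrt Q|\le C\sqrt\rho$.

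Fix a small $\gamma>0$ and any $y\in\B$. Suppose that $u$ has center $x$ and $|u\cdot y-\sqrt Q\,x\cdot y|>\gamma$. For one choice of sign and small $s>0$,
\[
u\cdot(x\pm sy)-\sqrt Q\,|x\pm sy|\ge s\gamma-C\sqrt\rho-Cs^2 .
\]
Choose $s$ to be a small multiple of $\gamma$, and take $\sqrt\rho$ much smaller than $\gamma^2$. Then $u$ lies in one of two caps as in (ii), determined by $(x,y)$, with a margin depending only on $\gamma$. By (ii), whp all such caps simultaneously have mass at most $e^{-c(\gamma)d}$.

Let $u,u'$ have centers $x,x'$. Apply the last bound to $u$ with $y=u'$, using Fubini's theorem, and to $u'$ with $y=x$. Outside product mass $4|\cX|^2e^{-c(\gamma)d}$, which is exponentially small for small $\iota$, we get
\[
u\cdot u'=Q\,x\cdot x'+O(\gamma).
\]
By (II), $x\cdot x'$ is within $\rho$ of $0$ or $\pm1$. For odd $p$, the value $-1$ is excluded because $H$ is odd and Lipschitz. This proves (iii).

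\subsubsection{A determinant bound}

Both claims use the Kac--Rice formula~\cite[Theorems 6.2 and 6.4]{AW}, as in~\cite{ABC}. It bounds the expected number of local maxima with a given property by an integral over the sphere. The integrand is the density of the gradient at zero, times the conditional expectation of the absolute Hessian determinant on the event that the Hessian is negative semidefinite and the property holds.

At a unit vector $x$, the following are independent: the value $H(x)\sim\cN(0,1/d)$; the derivatives orthogonal to $x$, which are i.i.d.\ $\cN(0,p/d)$; and the Euclidean Hessian $\mathsf M$ on $x^\perp$, which is a GOE matrix with off-diagonal variance $p(p-1)/d$. The radial derivative is $pH(x)$.

Put $\omega=a(1-m)=1/(pa)$ and $\lambda_0=pE_0=1/\omega+p(p-1)\omega$. Since $p(p-1)\omega^2<1$, the point $\lambda_0$ lies strictly to the right of the support of the limiting semicircle law $\varsigma$ of $\mathsf M$. The standard formulas for $\varsigma$ give
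\[
\int\frac{\varsigma(dy)}{\lambda_0-y}=\omega,\qquad
\Omega:=\int\log(\lambda_0-y)\,\varsigma(dy)=\tfrac12p(p-1)\omega^2-\log\omega .
\]
By~\eqref{eq:idG}, $1-\log p+2\Omega=E_0^2$. We deduce that, uniformly for bounded $\lambda$,
\begin{equation}\label{eq:det}
\mathrm{area}(\mathbb S^{d-1})\Big(\frac d{2\pi p}\Big)^{\frac{d-1}2}\big\|\det(\lambda-\mathsf M)\one\{\mathsf M\preceq\lambda\}\big\|_{L^2}
\le e^{d[E_0^2/2+\omega(\lambda-\lambda_0)]+o(d)} .
\end{equation}
To see this, let $L(y)=\max(\lambda_0-y,c)$ for a small $c>0$. Then $(\lambda-y)_+\le e^{f(y)}$, where $f(y)=\log L(y)+(\lambda-y)/L(y)-1$ is Lipschitz. By Gaussian concentration, $\mathrm{tr}f(\mathsf M)$ is sub-Gaussian with constant variance proxy about its mean $d[\Omega+\omega(\lambda-\lambda_0)]+o(d)$. The prefactor in~\eqref{eq:det} is $\exp\{d(1-\log p)/2+o(d)\}$. The same bound holds with one dimension removed.

\subsubsection{Proof of claim (I)}

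Fix $u$ with $|u|^2=N$. Let $\mathcal A_u$ be the event that $H$ and $\nabla H$ obey the bounds fixed above and that $H\le E_0-\iota$ on $\{|x|=1,\ x\cdot u=\sqrt Q\}$. This set is a $(d-2)$-sphere of radius $\sqrt{V/N}$. We have $\E[w(u)\one_{\mathcal A_u}]=\mathbb P_u(\mathcal A_u)$, where under $\mathbb P_u$ the field $H(x)$ has mean $(u\cdot x)^p$ and unchanged covariance. On $\mathcal A_u$, this sphere contains a local maximum with value at most $E_0-\iota$.

At a point $x$ of the sphere, write $u=\sqrt Q\,x+\sqrt V\,v$ with $v\perp x$ a unit vector. Put $h=H(x)$ and $g=\partial_vH(x)/\sqrt p$. Under $\mathbb P_u$, $h\sim\cN(a,1/d)$ and $g\sim\cN(1,1/d)$ are independent. The gradient and Hessian on $\{x,v\}^\perp$ are independent of $(h,g)$ and keep their centered laws. The Riemannian Hessian is $\mathsf M-\lambda$, where
\[
\lambda=\frac{\nabla H(x)\cdot(x-\sqrt Q\,u/N)}{V/N}=ph-g/\omega .
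\]
The Kac--Rice formula and~\eqref{eq:det} give
\[
\mathbb P_u(\mathcal A_u)\le(V/N)^{d/2}e^{dE_0^2/2+o(d)}\;\E_ue^{-dg}\;\E_u\big[e^{d(h-E_0)/a}\one\{h\le E_0-\iota\}\big].
\]
The first expectation is $e^{-d/2}$. The concave function $(h-E_0)/a-(h-a)^2/2$ has slope $\omega$ at $E_0$. So the second expectation is at most $\exp\{-d[(E_0-a)^2/2+\omega\iota]+o(d)\}$. Integrating over $u$ and using~\eqref{eq:value},
\[
\E\int_{|u|^2=N}w(u)\one_{\mathcal A_u}\le\exp\{d(\Phi^*-\omega\iota)+o(d)\}.
\]
Markov's inequality proves (I).

\subsubsection{Proof of claim (II)}

On the unit sphere we have $\lambda=ph$, and whp all values satisfy $h\le E_0+\iota$. By~\eqref{eq:det}, the expected number of local maxima with $|h-E_0|\le\iota$ is at most $e^{C\iota d+o(d)}$. This bounds $|\cX|$. By Cauchy--Schwarz in the Kac--Rice formula, it remains to show the following. Given that $x$ is critical with such a value $h$, a point $x'$ as in (II) exists with probability at most $e^{-cd}$, where $c>0$ does not depend on small $\iota$.

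On the slice $x\cdot x'=t$, the conditioned field is $ht^p+\widetilde H$. The centered field $\widetilde H$ has covariance $\{\tau^p-t^{2p}-pt^{2p-2}(\tau-t^2)\}/d$ at inner product $\tau$. We may take $t>0$, since this only increases the mean. Apply~\eqref{eq:GS} with $\chi=\min(\chi_0,\chi_0(t))$, and write $c_t=\chi_0(t)$. Integration by parts gives
\begin{align*}
2\big(E_0t^p+\lim\E\max\widetilde H-E_0\big)
&\le\Big(am+\frac2a\Big)t^p-pc_tt^{2p-2}+\frac{\log(1-mt)}{am}+\frac{t(1-t)}{c_t}\\
&=\frac{b_c^2(mt)^p-J(mt)}{am}-\frac p{c_t}\big(c_tt^{p-1}-\omega t\big)^2 .
\end{align*}
The equality uses $t(1-t)/c_t=t/a-p\omega^2t^2/c_t$ and~\eqref{eq:idG}. The last expression is negative on $(0,1)$, uniformly on $[\rho,1-\rho]$. A grid in $t$ and the Borell--TIS inequality give the required probability bound.\qed

\section{Proofs of Theorems~\ref{thm:shape} and~\ref{thm:gap}}

Let $\av\cdot$ average over independent draws from the posterior conditioned on $\B$, and write $R_{ll'}=u^l\cdot u^{l'}$.

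\subsection{Proof of Theorem~\ref{thm:shape}}\label{app:shape}

Part (a) follows from Lemma~\ref{lem:loc} and Proposition~\ref{prop:neg}(i). For the rest, we claim that for every $k\ge1$ and every deterministic function $f(u^1,\dots,u^k)$ with $|f|\le1$,
\begin{equation}\label{eq:GG}
k\,\E\av{fR_{1,k+1}^p}=\Big(\frac1p+bM^p\Big)\E\av f+\sum_{l=2}^k\E\av{fR_{1l}^p}+o(1).
\end{equation}
We postpone the proof of this claim.

\paragraph{A constraint on the limit.} By Proposition~\ref{prop:neg}(ii), $\sup_{|x|=1}\av{\one\{u\cdot x>\sqrt Q+\delta\}}\to0$ in probability. Let $P$ project onto the span of $v^*$ and of the eigenvectors of $\av{uu^\top}$ with eigenvalue above $\delta$. Its rank is at most $1+B^2/\delta$. A finite net in its range shows that $|Pu|\le\sqrt Q+2\delta$ whp. Also $\av{(R_{12}-Pu^1\cdot Pu^2)^2}\le\delta B^2$.

Take any subsequential limit in law of the Gram matrix of $(v^*,u^1,\dots,u^k)$, and let $\delta\to0$. Off the diagonal, the limit is the Gram matrix of a unit vector and of vectors $y^1,\dots,y^k$ with $|y^l|^2\le Q$. In particular, $|R_{ll'}|\le Q$ in the limit, and equality forces $y^l=\pm y^{l'}$.

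\paragraph{Part (b).} In the non-glassy case,~\eqref{eq:GG} with $k=1$ and~\eqref{eq:idR} give $\E R_{12}^p=Q^p$ in the limit. Hence $R_{12}^p=Q^p$ almost surely.

In the glassy case, $R_{ll'}^p\in\{0,Q^p\}$ by Proposition~\ref{prop:neg}(iii). The constraint above shows that the relation $R_{ll'}^p=Q^p$ defines a partition. Let $f$ be the indicator that the relation $R_{ll'}^p>Q^p/2$ induces a given partition of $\{1,\dots,k\}$. Let $k_1$ be the size of the block containing $1$. Since $M=0$ and $1/p=(1-m)Q^p$, equation~\eqref{eq:GG} says that $k+1$ joins this block with conditional probability $(k_1-m)/k$. By exchangeability, the same rule holds for every block. This is $\mathrm{CRP}(m)$.

\paragraph{Part (c).} By invariance, we may take $v$ uniform on the unit sphere of $(v^*)^\perp$ and independent of the data. Given the draws, $(\sqrt d\,v\cdot u^l)_{l\le k}$ is then asymptotically centered Gaussian with covariance $R_{ll'}-(u^l\cdot v^*)(u^{l'}\cdot v^*)$. In the limit, this covariance equals
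\[
s_ls_{l'}(Q-M^2)\one\{l\sim l'\}+V\one\{l=l'\}
\]
for some signs $s_l$. For odd $p$, all signs can be taken positive. For even $p$, the posterior is symmetric, so they can be taken i.i.d.\ uniform. The resulting law is that of $k$ draws from the random measure in (c). Convergence of these laws for every $k$ is equivalent to convergence in distribution of the random measures.

\subsubsection{Proof of claim~\eqref{eq:GG}}

We evaluate $d^{-1}\E\av{f\cL(u^1)}$ in two ways.

First, by Lemma~\ref{lem:comp} and the substitution $u\mapsto t^{-1/p}u$ in the Gaussian integral, $F_t(\B)/d$ converges in $L^1$ to
\[
\psi(t)=-\frac{\log t}p-\frac{tb^2}2+\sup_{M'^2<N'\le t^{2/p}B^2}\Big\{\Phi(M',N')+\Big(1-\frac1t\Big)\frac{N'^p}2\Big\}.
\]
All near-maximizers of $\Phi$ have $N'$ close to $N$. So $\psi$ is differentiable at $1$, with $\psi'(1)=(N^p-b^2)/2-1/p$. For $0<s<1$ and $\Delta=\cL/d-\psi'(1)$, Jensen's inequality gives $\av{(\pm\Delta)_+}\le(sd)^{-1}\log\av{1+e^{\pm sd\Delta}}$. The right side converges in $L^1$ to $\big((\psi(1\pm s)-\psi(1))/s\mp\psi'(1)\big)_+$. Letting $s\to0$ yields $\E\av{|\Delta|}\to0$. Thus
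\begin{equation}\label{eq:energy}
d^{-1}\E\av{f\cL(u^1)}=\Big(\frac{N^p-b^2}2-\frac1p\Big)\E\av f+o(1).
\end{equation}

Second, let $\av\cdot_i$ be the posterior average with $X_i$ left out. The function
\[
\phi(s)=\E\log\Big\langle\exp\Big\{\sum_{l\le k}\ell(u^l,X_i)+sf\,\ell(u^1,X_i)\Big\}\Big\rangle_i,\qquad|s|\le1,
\]
is convex, and $\phi'(0)=\E\av{f\,\ell(u^1,X_i)}$. By Lemma~\ref{lem:exp}, $\phi$ is within $O(\varepsilon^3)$ of a quadratic with coefficients $O(\varepsilon^2)$. Difference quotients at $s=\pm\sqrt\varepsilon$ show that the two derivatives at zero differ by $O(\varepsilon^{5/2})$. Writing $K^*_{ll'}=K^*(u^l,u^{l'})$ and using~\eqref{eq:mom}, we obtain
\[
\phi'(0)=\varepsilon^2\,\E\Big\langle f\Big(-\tfrac12K^*_{11}+\sum_{l\le k}K^*_{1l}-kK^*_{1,k+1}\Big)\Big\rangle_i+o(\varepsilon^2).
\]
The Kullback--Leibler divergence from the leave-one-out posterior to the full one is $\log\av{e^\ell}_i-\av\ell_i$, which has mean $O(\varepsilon^2)$. So we may drop the subscript $i$. By part (a), the expression in parentheses equals
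\[
\frac{N^p-b^2}2+bM^p+\sum_{l=2}^kR_{1l}^p-kR_{1,k+1}^p+o_P(1).
\]
Sum over $i$, recall that $n\varepsilon^2=d$, and compare with~\eqref{eq:energy}.\qed

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Take $B^2>N+2$. Choose smooth functions $\phi_1,\phi_2$ with values in $[0,1]$ as follows. The function $\phi_1$ is $0$ below $Q^2/3$ and $1$ above $2Q^2/3$. The function $\phi_2$ is $1$ below $N+1$ and $0$ above $N+2$. Then
\[
f(u,u')=\phi_1\big((u\cdot u')^2\big)\,\phi_2(|u|^2)\,\phi_2(|u'|^2)
\]
is even in each variable. Its gradient is bounded, and by Proposition~\ref{prop:neg}(i,iii) it is supported on a negligible subset of $\B^2$. So whp $\int|\nabla f|^2d\Pi^{\otimes2}\le e^{-cd}$, also for the unconditioned posterior.

By Theorem~\ref{thm:shape} and the method of moments, $\int f\,d\Pi^{\otimes2}$ converges in law to $\sum_jw_j^2$, which lies in $(0,1)$ almost surely. Also $\int f(1-f)\,d\Pi^{\otimes2}\to0$ in probability. Hence $\mathrm{Var}_{\Pi^{\otimes2}}(f)\ge1/d$ whp.

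Let $\lambda$ be the spectral gap over even functions. Applying its defining inequality in each variable gives
\[
\lambda\,\mathrm{Var}_{\Pi^{\otimes2}}(f)\le\frac1{2nr_n^2}\int|\nabla f|^2d\Pi^{\otimes2}.
\]
Since $nr_n^2\ge1$, the theorem follows.\qed

\section{Proofs of corollaries}\label{app:cor}

\subsection{Proof of Corollaries~\ref{cor:mix} and~\ref{cor:reg}}

\paragraph{Conditions (A) and (B).} Put $r=|\theta|$ and $y=X\cdot\theta/r$. For the first mixture, $\ell_{\theta,0}=\log\cosh(ry)-r^2/2$. For the whitened mixture,
\[
\ell_{\theta,0}=-\tfrac12\log(1-r^2)-\frac{r^2y^2}{2(1-r^2)}+\log\E_S\exp\Big(\frac{ryS-r^2S^2/2}{1-r^2}\Big).
\]
In both cases, for $r\le1/2$, we have $|\ell_{\theta,0}|\le Cr(1+y^2)$, and the $j$-th derivative in $r$ is at most $C_j(1+|y|)^{j+2}$. In the whitened case, Mehler's formula gives $e^{\ell_{\theta,0}}=\sum_kr^k\E[\He_k(S)]\He_k(y)/k!$. Here $\E\He_k(S)$ vanishes for $1\le k<p$ and equals $\kappa_p$ for $k=p$. Thus
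\[
\ell_{\theta,0}=\frac{\kappa_p}{p!}r^p\He_p(y)+O\big(r^{p+1}(1+|y|)^{p+3}\big).
\]
The same holds for the first mixture with $p=2$ and $\kappa_2=1$. One-dimensional projections of $X$ are uniformly sub-Gaussian, so (B) holds with $G=0$. Now (A) follows from~\eqref{eq:second} with $\theta''=0$ and the identity $\E_0\He_p(X\cdot v)\He_p(X\cdot v')=p!(v\cdot v')^p$ for unit $v,v'$.

In the regression model, $\ell_{\theta,\theta'}=\epsilon\Delta-\Delta^2/2\le\epsilon^2/2$, where $\Delta$ is the difference of the two regression functions and $\epsilon$ is the noise under $P_{\theta'}$. So (B) holds with $G=\epsilon^2/2$. By Hermite orthogonality, (A) holds with no error term.

\paragraph{Consistency.} Fix $r>0$. There is $c>0$ such that every $|\theta|\ge r$ has $|P_\theta(A)-P_0(A)|\ge c$ for some intersection $A$ of two half-spaces. For the mixtures, take $A=\{y>s\}$ and use compactness: the law of $y$ depends only on $|\theta|$, is not standard normal, and does not tend to the standard normal at the upper end of the range of $|\theta|$. For regression, take $A=\{y>s,\ Y>0\}$, where $|g|\ge1$ on $(s,\infty)$.

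These sets have VC dimension $O(d)$. Consider the test that rejects when the empirical frequency of one of them differs from its $P_0$-probability by more than $c/2$. It accepts whp under $P_{\theta^*}$, and with probability at most $2e^{-nc^2/2}$ whenever $|\theta|\ge r$. As in Lemma~\ref{lem:loc}, the normalizing constant is whp at least $e^{-Cd}\pi(\B(r_n))=e^{-o(n)}$. This proves (C).\qed

\subsection{Proof of Corollary~\ref{cor:cov}}

Let $\widetilde O(\cdot)$ hide fixed powers of $d$ and $\log n$. Put $\delta=n^{-2/5}$ and $\mathcal U=\{|\theta|^p\le\delta,\ \|\eta\|_\infty\le\delta\}$. Write $f_{\theta,\eta}$ for the density of $X$, and $L(\theta,\eta)=\sum_i\log(f_{\theta,\eta}/f_{0,0})(X_i)$. The whitened mixture is the submodel $\eta=0$. Since $S$ is bounded, all partial derivatives of $\log f_{\theta,\eta}(X_i)$ of order at most $3p$ are whp $\widetilde O(1)$, uniformly in $i$ and on $\mathcal U$.

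\paragraph{Both posteriors concentrate on $\mathcal U$.} Integrating over a cube of side $1/n$ bounds each normalizing constant below by $e^{-\widetilde O(1)}$. The half-space test, now with $c=n^{-9/20}$, shows that both posteriors concentrate on laws within $n^{-9/20}$ of $\cN(0,I_d)$ on all half-spaces.

For such a law and any unit $v$, the variable $v\cdot X$ has the form $c_1+c_2S+c_3Z_1$. Tightness forces the $c_j$ to be bounded, so this variable is uniformly sub-Gaussian. Its first $p$ cumulants are therefore within $\widetilde O(n^{-9/20})$ of the standard normal ones. Those of orders $1$, $2$ and $p$ are $v\cdot\nu$, $v^\top(\Sigma+\theta\theta^\top)v$ and $\kappa_p(v\cdot\theta)^p$. Hence the parameter lies in $\mathcal U$.

\paragraph{The likelihood factorizes on $\mathcal U$.} Expand $L(\theta,\eta)-L(\theta,0)-L(0,\eta)$ in monomials $\theta^\alpha\eta^\gamma$ of total degree less than $3p$. The remainder is $\widetilde O(n\delta^3)$. The characteristic function of $X$ shows that $f_{\theta,\eta}/f_{0,\eta}=1+O(|\theta|^p)$. So only terms with $|\alpha|\ge p$ and $|\gamma|\ge1$ occur. Each coefficient is a sum of $n$ i.i.d.\ polynomials in boundedly many Gaussian coordinates. By Chebyshev's inequality and a union bound, whp all coefficients are within $\widetilde O(\sqrt n)$ of their means.

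The terms with $|\alpha|\ge2p$ or $|\gamma|\ge2$ total $\widetilde O(n\delta^3)$. We claim that the other coefficients have mean zero. For $p\le|\alpha|<2p$, the coefficient $h_\alpha(\eta,\cdot)$ of $\theta^\alpha$ in $\log(f_{\theta,\eta}/f_{0,\eta})$ is also its coefficient in $f_{\theta,\eta}/f_{0,\eta}$. The first two moments of $X$ do not depend on $\theta$. So $h_\alpha(\eta,\cdot)$ is orthogonal under $f_{0,\eta}$ to all polynomials of degree at most two, including the scores for $\eta$. Differentiating $\int h_\alpha f_{0,\eta}=0$ in $\eta$ gives $\E_0\partial_\eta h_\alpha=0$, as claimed. Therefore, whp,
\[
\sup_{\mathcal U}|L(\theta,\eta)-L(\theta,0)-L(0,\eta)|=\widetilde O(\sqrt n\,\delta^2+n\delta^3)=\widetilde O(n^{-1/5}).
\]
For $n\ge d^C$ with $C$ large, this tends to zero, and the prior density is constant on $\mathcal U$ up to a factor $1+o(1)$. Since $\mathcal U$ is a product set, integrating out $\eta$ proves the corollary.\qed

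\end{document}
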